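\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exa}[thm]{Example}
\newtheorem{pro}[thm]{Proposition}
\def\R{\mathbb{R}}
\def\ol{\overline}
\def\wt{\widetilde}
\DeclareMathOperator{\grad}{grad}
\newcommand{\Ric}{{\rm Ric}}

\title[Conformally Einstein products]{Conformally Einstein products
by comparison of coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53C25; Secondary: 53B30, 53C18, 53C50.}
\keywords{Einstein metric, conformal change, product metric, extremal surface}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of K\"uhnel and Rademacher on Einstein
metrics in the conformal class of a pseudo-Riemannian product. The conformal
factor is known to be a sum $a+b$ of functions on the two factors. If neither
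summand is constant, then for purely algebraic reasons the trace term of the
Einstein equation is a linear combination of $1,a,b$ and $ab$. Its four
coefficients determine both Ricci tensors and both Hessians, in all dimensions
and signatures at once. The exceptional products of extremal surfaces are
those for which $ab$ actually occurs. We include proofs that such products
exist and that they are never compact.
\end{abstract}
\maketitle

\section{Introduction and notations}

Throughout, $(M,g)$ is a connected {\sf pseudo-Riemannian manifold} without
boundary, of dimension $n\geq 1$ and of any signature. Metrics and conformal
factors are smooth; class $C^4$ is enough. The {\sf Hessian} of a function $u$
is $\nabla^2u(X,Y)=g(\nabla_X\grad u,Y)$, its trace is the {\sf Laplacian}
$\Delta u$, and $\|X\|^2$ stands for $g(X,X)$. Our conventions for the
{\sf curvature tensor} and the {\sf Ricci tensor} are
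$$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},\qquad
\Ric(X,Y)={\rm trace}\big(V\mapsto R(V,X)Y\big).$$

\medskip
Suppose that $\Ric=\lambda g$ for a function $\lambda$. Then $\lambda=0$ if
$n=1$, and $\lambda$ is constant if $n\geq3$ by Schur's lemma
\cite[1.97]{Be87}. Thus $\lambda$ can vary only on a surface, where it is the
{\sf Gaussian curvature} $K$. We speak of an {\sf Einstein space} if
$\Ric=(n-1)kg$ for a constant $k$, the {\sf normalized scalar curvature}. For
$n=1$ any value of $k$ is allowed. A surface is {\sf extremal} if
$\nabla^2K=\frac{\Delta K}{2}g$.

\medskip
A metric $g$ is {\sf conformally Einstein} if $\ol g=f^{-2}g$ is Einstein for
some function $f$ without zeros. It is {\sf locally conformally Einstein} if
this holds near each point. A {\sf warped product} with {\sf base} $(B,g_B)$
and {\sf fibre} $(F,g_F)$ is a metric $g_B+w^2g_F$ on $B\times F$, where $w$ is
a positive function on $B$.

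\medskip
Our aim is a simpler proof of the description of conformally Einstein products
given by K\"uhnel and Rademacher \cite[Thm.3.2]{KR16}. Only textbook facts are
quoted without proof.

\section{Conformal changes and gradient fields: Basic equations}

Two classical facts are needed. The first one turns the Einstein condition
into an equation that is linear in $f$.

\begin{lem}\label{linear}
For $n\geq3$ the metric $\ol g=f^{-2}g$ is Einstein exactly when there is a
function $\theta$ with
\begin{equation}\label{eq:linear}
\frac{f}{n-2}\,\Ric+\nabla^2f=\theta g.
\end{equation}
\end{lem}

\begin{proof}
The Ricci tensors are related by the formula \cite[1.159]{Be87}
\begin{equation}\label{eq:ric}
\ol{\Ric}=\Ric+\frac{n-2}{f}\,\nabla^2f
+\big[f\Delta f-(n-1)\|\grad f\|^2\big]\,\ol g.
\end{equation}
So Equation~\ref{eq:linear} says that $\ol\Ric$ is a function times $\ol g$,
and by Schur's lemma that function is constant.
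\end{proof}

\begin{lem}\label{gradient}
Assume that $\Ric=\lambda g$ and $\nabla^2u=h(u)g$ for functions $\lambda,u$
and a polynomial $h$. Then $\lambda=-(n-1)h'(u)$ at every point with
$du\neq0$.
\end{lem}

\begin{proof}
From $\nabla_X\grad u=h(u)X$ we get
$$R(V,X)\grad u=h'(u)\big(du(V)X-du(X)V\big).$$
The trace over $V$ is $\lambda\,du(X)=-(n-1)h'(u)\,du(X)$.
\end{proof}

\section{Products of two factors: Main Theorem}

Einstein metrics with separated variables were studied by Wong \cite{Wo43}.
Products of two surfaces are treated by Derdzinski \cite[Sect.18]{De00}, and
Riemannian cylinders by Moroianu and Ornea \cite{MO08}. Cleyton \cite{Cl08}
considered Riemannian products of any dimension, but missed the surfaces of
non-constant curvature. The complete statement is due to K\"uhnel and
Rademacher \cite{KR16}.

Both \cite{Cl08} and \cite{KR16} begin by splitting the conformal factor as
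$f=a+b$, and we take over this step. They go on to differentiate the nonlinear
Einstein equation twice. In addition, \cite{Cl08} needs a separate analysis of
the scalar curvature equation. The proof in \cite{KR16} uses Brinkmann's local
theory of conformal gradient fields \cite{Br25}, a further result for
isotropic gradients, and separate calculations for a $1$-dimensional factor
and for two surfaces. For two surfaces, Hughes and Kusmartsev \cite{HK26}
recently gave a short local derivation of the quadratic polynomials below.
They work near regular points of $a$ and $b$ and differentiate a functional
equation.

We replace these steps by the following proposition. Its proof involves no
derivative, and it does not depend on dimensions, signatures or critical
points. Points of $M$ are denoted by $y$, those of $M_*$ by $x$.

\begin{pro}\label{coeff} {\rm (Comparison of coefficients)}

Let $T,H$ be $(0,2)$-tensor fields on $(M,\wt g)$ and $T_*,H_*$ be
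$(0,2)$-tensor fields on $(M_*,g_*)$. Assume that
\begin{equation}\label{eq:blocks}
(a+b)\,T+H=\theta\,\wt g,\qquad (a+b)\,T_*+H_*=\theta\,g_*
\end{equation}
for non-constant functions $a(y)$, $b(x)$ and some function $\theta(y,x)$.
Then there are constants $\mu,p,q,c$ such that, with $k=p-q$,
\begin{align*}
T&=(\mu a+p)\,\wt g, & H&=(c-ka-\mu a^2)\,\wt g,\\
T_*&=(\mu b+q)\,g_*, & H_*&=(c+kb-\mu b^2)\,g_*.
\end{align*}
\end{pro}

\begin{proof}
For fixed $x$, the trace of the second equation shows that $\theta(\cdot,x)$
is a linear combination of $1$ and $a$ with constant coefficients. Choose
$x_1,x_2$ with $b(x_1)\neq b(x_2)$. The first equation gives the linear system
$$b(x_i)\,T+(aT+H)=\theta(\cdot,x_i)\,\wt g,\qquad i=1,2,$$
for $T$ and $aT+H$. Its matrix is constant and invertible, so there are
constants with
$$T=(\mu a+p)\,\wt g,\qquad aT+H=(qa+c)\,\wt g.$$
Hence $\theta=\mu ab+qa+pb+c$ everywhere, and the second equation reads
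$$a\,T_*+(bT_*+H_*)=a\,(\mu b+q)\,g_*+(pb+c)\,g_*.$$
Since $a$ takes two different values, we conclude that $T_*=(\mu b+q)g_*$ and
$bT_*+H_*=(pb+c)g_*$.
\end{proof}

\begin{thm}\label{main}
{\rm (Main Theorem, K\"uhnel \& Rademacher \cite[Thm.3.2]{KR16})}

Consider the product of pseudo-Riemannian manifolds $(M^n,\wt g)$ and
$(M_*^{n_*},g_*)$, where $n+n_*\geq3$. Every Einstein metric
$\ol g=f^{-2}(\wt g+g_*)$ on $M\times M_*$ is of one of the following types:
\begin{enumerate}
\item The function $f$ is constant along one factor. This factor is an
Einstein space, and $\ol g$ is a warped product having it as the fibre.

\item We have $f=a(y)+b(x)$, and neither summand is constant. The tensors
$\wt\Ric,\wt\nabla^2a$ are pointwise multiples of $\wt g$, and
$\Ric_*,\nabla_*^2b$ are pointwise multiples of $g_*$. More precisely, there
are two possibilities.

\smallskip\noindent
{\rm (2a)} Both factors are Einstein spaces, their normalized scalar
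curvatures satisfy $\wt k=-k_*$, and for a common constant $c$
\begin{equation}\label{eq:2a}
\wt\nabla^2a=(c-\wt ka)\,\wt g,\qquad \nabla_*^2b=(c-k_*b)\,g_*.
\end{equation}

\noindent
{\rm (2b)} Both factors are extremal surfaces with non-constant Gaussian
curvatures $\wt K,K_*$. The function $f$ is a constant multiple of
$\wt K+K_*$, and for a common constant $\delta$
\begin{equation}\label{eq:2b}
2\wt\nabla^2\wt K=(\delta-\wt K^2)\,\wt g,\qquad
2\nabla_*^2K_*=(\delta-K_*^2)\,g_*.
\end{equation}
\end{enumerate}
In the other direction, every warped product is conformal to a product. For
Einstein spaces with $\wt k=-k_*$ and solutions of Equation~\ref{eq:2a}, the
metric $(a+b)^{-2}(\wt g+g_*)$ is Einstein wherever it is defined. The same
holds for $(\wt K+K_*)^{-2}(\wt g+g_*)$ if the factors are surfaces satisfying
Equation~\ref{eq:2b}.

\smallskip
Type {\rm (2b)} does occur. But a product of two compact surfaces of
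non-constant curvature is not even locally conformally Einstein.
\end{thm}

{\sc Remark:} In particular, type (2) means type (2a) as soon as $n\geq3$ or
$n_*\geq3$. For the local and global structure of the factors in (2a),
\cite{KR16} refers to \cite{KR09}; our proof makes no use of that
classification. Where the statement in \cite{KR16} calls both factors of type
(2) Einstein spaces, this has to be read as $\Ric=Kg$ for the surfaces in
(2b).

\begin{proof}
Put $m=n+n_*-2$ and apply Lemma~\ref{linear} to $g=\wt g+g_*$. In product
coordinates the mixed components of Equation~\ref{eq:linear} are
$\partial^2f/\partial y_j\partial x_i=0$. As the factors are connected, this
means that $f=a(y)+b(x)$. The remaining components are precisely
Equation~\ref{eq:blocks} for
$$T=\tfrac1m\wt\Ric,\quad H=\wt\nabla^2a,\qquad
T_*=\tfrac1m\Ric_*,\quad H_*=\nabla_*^2b.$$

Suppose that one summand, say $b$, is constant. By the first equation $\theta$
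depends only on $y$. At a fixed point $y_0$ the second one becomes
$f(y_0)\Ric_*=m\theta(y_0)g_*$. So $g_*$ is Einstein, and $\ol g$ is a warped
product over the base $(M,f^{-2}\wt g)$. This is type (1).

\medskip
Otherwise Proposition~\ref{coeff} applies. Note that each of $da,db$ is
nonzero at some point, where we can use Lemma~\ref{gradient}.

If $\mu=0$, the factors are Einstein with $\wt\Ric=mp\,\wt g$ and
$\Ric_*=mq\,g_*$. Lemma~\ref{gradient} gives $mp=(n-1)k$ and $mq=-(n_*-1)k$.
This is type (2a) with $\wt k=k=-k_*$.

If $\mu\neq0$, each Ricci tensor is a non-constant multiple of the metric.
Hence $n=n_*=m=2$, and $\wt K=2\mu a+2p$, $K_*=2\mu b+2q$.
Lemma~\ref{gradient} gives $2p=k=-2q$. Therefore $\wt K+K_*=2\mu f$ and
$$2\wt\nabla^2\wt K=4\mu(c-ka-\mu a^2)\,\wt g=(k^2+4\mu c-\wt K^2)\,\wt g.$$
The same calculation holds on $M_*$ with $-k$ in place of $k$. This is type
(2b) with $\delta=k^2+4\mu c$.

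\medskip
For the converse statements, note first that
$g_B+w^2g_F=w^2(w^{-2}g_B+g_F)$. Given the data of (2a), put
$p=(n-1)\wt k/m$ and $q=(n_*-1)k_*/m$. Then $p-q=\wt k=-k_*$, so
Equation~\ref{eq:blocks} holds with $\theta=qa+pb+c$. Given the data of (2b),
it holds with $a=\wt K$, $b=K_*$ and $\theta=\frac12(ab+\delta)$.

The last two assertions are proved in Example~\ref{surfaces} and
Corollary~\ref{compact}.
\end{proof}

\begin{exa}\label{surfaces}\rm
(Wong \cite[Thm.10.1]{Wo43}, compare \cite[Ex.3.3(4)]{KR16})

We use the familiar coordinates of the C-metric, as in \cite{HK26}. For
constants $\delta,e$ let $P(u)=-\frac13u^3+\delta u+e$, and let
$I\subset(0,\infty)$ be an open interval containing no zero of $P$. On
$I\times\R$ consider
$$g=\frac{du^2}{P(u)}\pm P(u)\,dv^2.$$
Here $\grad u=P\partial_u$, and therefore
$$2\nabla^2u={\mathcal L}_{P\partial_u}g=P'(u)\,g=(\delta-u^2)\,g.$$
Lemma~\ref{gradient} shows that $K=u$. Two such surfaces with the same
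$\delta$ satisfy Equation~\ref{eq:2b} and $\wt K+K_*>0$, so their product
carries an Einstein metric of type (2b). If their parameters are $e$ and
$e_*$, Equation~\ref{eq:ric} gives $\ol\Ric=-3(e+e_*)\,\ol g$.
\end{exa}

Behind the last assertion is Calabi's theorem that compact extremal Riemannian
surfaces have constant curvature, see \cite{Ca82} and \cite[Sect.18]{De00}. We
prove what is needed of it, using known ideas. The minimum of the curvature is
compared with its maximum, as in \cite[Cor.3.4]{KR16}. In place of polar
coordinates we use the rotated gradient, the Killing field which Chen, Lu and
Tian \cite{CLT06} applied to Ricci solitons.

\begin{cor}\label{compact} {\rm (Compact surfaces)}

If the product of two surfaces of non-constant curvature is locally
conformally Einstein, then neither surface is compact.
\end{cor}

\begin{proof}
Call the surfaces $(M,g)$ and $(M_*,g_*)$, and fix $x_0$ with
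$dK_*(x_0)\neq0$. For $y\in M$ apply the part of Theorem~\ref{main} already
proved to a small connected neighborhood $U\times U_*$ of $(y,x_0)$. Since
$U_*$ is not Einstein, we have either type (2b), or type (1) with $K$ constant
on $U$. In both cases
$$\nabla^2K=h(K)\,g,\qquad h(t)=\tfrac12(\delta-t^2),$$
holds on $U$ for a constant $\delta$. As $\delta=\Delta K+K^2$ and $M$ is
connected, the same $\delta$ works on all of $M$.

Assume that $M$ is compact, and let $A=K(y_1)<B=K(y_2)$ be the minimum and the
maximum of $K$. Integrating $d\|\grad K\|^2=2h(K)\,dK$ from $y_1$ to $y_2$
gives $\int_A^Bh=0$. The strictly concave function $h$ lies above its chord,
so
\begin{equation}\label{eq:chord}
h(A)+h(B)<0.
\end{equation}
On the other hand, the Hessian $h(A)g$ at $y_1$ is positive semidefinite, and
the Hessian $h(B)g$ at $y_2$ is negative semidefinite. For indefinite $g$ this
forces $h(A)=h(B)=0$, a contradiction.

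For definite $g$ it gives $h(A)h(B)\leq0$. After passing to a double cover if
necessary, $M$ is oriented. Let $J$ be the rotation by a right angle, which is
parallel and skew. Then $V=J\grad K$ satisfies $\nabla V=h(K)J$, so its flow
$\Phi_t$ consists of isometries. They fix $y_1$ and $y_2$ and rotate the
tangent planes there by the angles $th(A)$ and $th(B)$. An isometry of a
connected manifold is determined by its value and its differential at one
point. Thus for all $t\in\R$
$$th(A)\in2\pi\mathbb{Z}\iff\Phi_t={\rm id}\iff th(B)\in2\pi\mathbb{Z}.$$
It follows that $|h(A)|=|h(B)|$. Hence $h(A)+h(B)=0$, again contradicting
Inequality~\ref{eq:chord}.
\end{proof}

{\sc Remark:} The assumption on the curvatures cannot be dropped, because the
product of the unit sphere and a compact hyperbolic surface is locally
conformally flat. However, as noted in \cite[Cor.3.4]{KR16}, no compact product
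of any dimension carries a globally defined metric of type (2). Only (2a)
remains to be excluded. Since $\wt\Delta a$ and $\Delta_*b$ have integral
zero, there are points with $\wt ka(y)=c=k_*b(x)$. Then $\wt kf(y,x)=0$, so
$\wt k=c=0$. Thus $\grad a$ is parallel. It vanishes at a maximum of $a$, so
$a$ would be constant.

\end{document}
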